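\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,algorithm,algpseudocode,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Breaking the $n^k$ Barrier for Minimum $k$-cut\\ on Hypergraphs of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\up}{up}

\begin{document}

\maketitle
\thispagestyle{empty}
\begin{abstract}
A minimum $k$-cut of a weighted hypergraph is a lightest set of hyperedges whose removal leaves $k$ or more components. On graphs, the exponent of $n$ in the running time has recently fallen from $2k-2$ to $k-1$. On hypergraphs, even those of rank $3$, the best published exponent we know of is still $2k-2$.

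We show that for every rank $r$ there is an $\epsilon_r>0$ such that the problem can be solved in $n^{(1-\epsilon_r)k+O(r)}\polylog W$ time, where $W$ is the total weight. The algorithm is a reduction to minimum-weight $k$-clique in $r$-uniform hypergraphs. There is also a reduction in the other direction, so the two problems have the same complexity up to a factor of $n^{O(r)}\polylog W$.
\end{abstract}
\newpage
\setcounter{page}{1}

\section{Introduction}

Let $H=(V,E)$ be a hypergraph on $n$ vertices with positive integer weights $w_e$ of total $W\ge2$. It has \emph{rank} $r$ if every hyperedge has at most $r$ vertices. A \emph{$k$-cut} is a labeling $\varphi:V\to[k]$ that uses all $k$ labels. It \emph{cuts} the hyperedges on which it is not constant, and its weight $w(\varphi)$ is their total weight. The minimum $k$-cut problem asks for a $k$-cut of the smallest weight, which we call $\lambda_k$. We merge parallel hyperedges, so that $|E|\le n^r$. We treat $k,r\ge2$ as constants: bounds on running times, numbers of calls and weights suppress factors that depend only on them. Constants hidden in exponents are absolute, and logarithms are binary.

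For graphs, the long-standing $\tilde O(n^{2k-2})$ bound of Karger and Stein~\cite{KS96} was improved to $\tilde O(n^k)$ by Gupta, Harris, Lee, and Li~\cite{GHLL22}. Following work with Li~\cite{LV26}, Vaughn~\cite{Vau26} recently reached $\tilde O(n^{k-1})$. For \emph{simple, unweighted} graphs, He and Li~\cite{HL22} went below $n^k$ by a constant factor in the exponent.

Hypergraphs have lagged behind. Fukunaga~\cite{Fuk13} solved the problem in $n^{O(rk)}$ time by tree packing. Chandrasekaran, Xu, and Yu~\cite{CXY21} gave a randomized polynomial-time algorithm for every rank, and Chandrasekaran and Chekuri~\cite{CC22} gave a deterministic one with exponent $O(k)$. The fastest published algorithm we know of is due to Fox, Panigrahi, and Zhang~\cite{FPZ23}, and it takes $\tilde O(n^{\max(r,2k-2)})$ time on rank $r$. Until very recently, $n^{k-O(1)}$ also looked like a lower bound, since hyperclique detection was conjectured to need exhaustive search. That conjecture has now been refuted~\cite{Fis26,ALPPW26,CIMY26}. This removes the obstacle, but it does not by itself speed up $k$-cut, since no tight reduction \emph{to} hyperclique was available.

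We supply that reduction, and with it an exponent below $k$ for every fixed rank.

\begin{theorem}\label{thm:fast}
For every $r\ge2$ there is an $\epsilon_r>0$ such that, for every $k$, a minimum $k$-cut of a weighted hypergraph of rank $r$ can be found with high probability in $n^{(1-\epsilon_r)k+O(r)}\polylog W$ time. The algorithm is deterministic if $W=n^{O(1)}$.
\end{theorem}

The statement includes graphs, but our subject is $r\ge3$. The constant $\epsilon_r$ is very small, so the exponent drops below $k$ only for large $k$. However, Theorem~\ref{thm:main} below shows that the best possible $\epsilon_r$ is exactly the one for weighted hyperclique. Some bound on the rank is necessary unless the $k$-Orthogonal Vectors conjecture fails (Section~\ref{sec:converse}).

\subsection{Our Techniques}

The plan resembles that of He and Li~\cite{HL22}, whose terminology we borrow. They contract a simple graph by Kawarabayashi--Thorup sparsification~\cite{KT19} and split the optimal cut in two. The \emph{border} survives the contraction and is guessed. The \emph{islands} are singleton components, each of which accounts for about $\lambda_k/k$ of the cut, and they are found together by a clique algorithm. The sparsification has been extended to $2$-cuts in simple hypergraphs of low rank~\cite{BCMN22}, but it fails in the presence of weights. Singletons are also too narrow a notion of island: a cycle has about $n^k/k!$ minimum $k$-cuts, and almost none of them has a singleton component. We therefore differ in both the contraction and the islands.

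\paragraph{Tree Sparsification}
Let $T$ be a tree on $V$. A labeling \emph{crosses} an edge $f$ of $T$ if it gives the ends of $f$ different labels. The \emph{congestion} of $f$ is the weight of the hyperedges that meet both components of $T-f$. Tree packing~\cite{Kar00,Tho08,Fuk13} gives a tree that the optimum crosses $O(rk)$ times. R\"acke's method~\cite{Rac08,AF09} gives a tree in which the crossed edges have congestion $\lambda_k\polylog n$. We obtain both properties at once by building low-stretch trees inside light spanners; trees that are both light and of low average distortion were studied in~\cite{BFN19}. All tree edges of larger congestion can then be contracted.

\paragraph{Locating the Islands}
The crossed edges determine the cut, but guessing them costs $n^{O(rk)}$. We show that they fall into at most $k$ bunches, each of which is determined by one vertex and a small amount of further information.

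\begin{definition}[Border and Anchors]\label{def:border}
Let $T$ be a rooted tree on $V$, and suppose that every vertex $v$ has an ordered list $L(v)$ of tree edges. Vertices $v_1,\ldots,v_k$ are \textbf{anchors} for a $k$-cut $\varphi$ if every edge crossed by $\varphi$ lies in some $L(v_i)$. The \textbf{border} of $\varphi$ then records the label of the root and, for each crossed edge $f$, the following: an index $i$ with $f\in L(v_i)$, the position of $f$ in that list, the nearest crossed edge above $f$ (by its number among the crossed edges), and the label of the lower end of $f$.
\end{definition}

The border does not name the anchors. If the lists are short, there are only $\polylog n$ possible borders. To construct such lists, we break the cut into nested pieces along a centroid decomposition of $T$. A piece of weight slightly below $\lambda_k/k$ has few possible positions, since otherwise we could combine such pieces into a $k$-cut lighter than $\lambda_k$. Arguments of this kind were used for graphs in~\cite{GLL19,GHLL22}. Our \emph{islands} are the minimal pieces that are heavier than this. They are charged to disjoint sets of hyperedges, so there are at most $k$ of them, and one anchor in each is enough. The way we recover a piece from one of its vertices is related to the treatment of small connected sets in~\cite{Li19,LSS20}.

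\paragraph{Hyperclique}
Once the border is fixed, the weight of the cut is a sum of terms that each depend on at most $r$ anchors. Gupta, Lee, and Li~\cite{GLL18} used this kind of expansion for graphs, with $2k-2$ tree edges in place of our $k$ anchors. What remains is the following problem, which is minimum-weight $k$-clique in a $k$-partite $r$-uniform hypergraph.

\begin{definition}[$(k,r)$-Hyperclique]
Given a table $g_I:[n]^I\to\{-W,\ldots,W\}$ for each $I\subseteq[k]$ with $|I|\le r$, find $x\in[n]^k$ minimizing $\sum_I g_I(x_I)$. We call $n$ the size and $W$ the weight bound.
\end{definition}

Our full result is an equivalence.

\begin{theorem}\label{thm:main}
Fix $k,r\ge2$.
\begin{enumerate}
\item[(a)] Minimum $k$-cut on rank $r$ can be solved with high probability in $n^{O(r)}\polylog W$ time plus $(\log n)^{O(r^2k^2)}\log W$ calls to $(k,r)$-Hyperclique with size $n$ and weight bound $O(W)$. With $O(n^2)$ times as many calls, the reduction is deterministic.
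\item[(b)] $(k-1,r)$-Hyperclique with size $n$ and weight bound $W$ reduces in $n^{O(r)}\polylog W$ time to one minimum $k$-cut in a hypergraph of rank $r$ with $(k-1)n+1$ vertices and total weight $n^{O(r)}W$.
\end{enumerate}
\end{theorem}

Thus, for each $r$ and each $c>0$, one problem has $n^{ck+O_r(1)}\polylog W$ time algorithms for all $k$ if and only if the other does. The gap between $k$ and $k-1$ in the two parts is worth at most a factor of $n$, and we do not close it.

\section{Main Algorithm}

The algorithm guesses a close upper bound $\lambda$ on $\lambda_k$, samples a tree, and contracts its congested edges. It then computes the lists, tries every border, and finds the best anchors for each. It uses the parameters
\[ K:=12\gamma rk \qquad\text{and}\qquad \Lambda:=6\gamma r\lambda\log^4n, \]
where $\gamma$ is a positive integer, fixed in Lemma~\ref{lem:oracle}, that does not depend on $k$ or $r$.

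\begin{algorithm}[H]
\caption{Main Algorithm}
\label{alg:main}
\begin{algorithmic}[1]
\State If $H$ has at least $k$ components, return a $k$-cut of weight $0$.
\For{each $\lambda\le2W$ of the form $\lfloor(1+\frac1{4k})^j\rfloor$ with $j\ge0$}
  \State Compute the distribution of Lemma~\ref{lem:tree}.
  \For{each of $O(\log n)$ trees $T$ sampled from it}
    \State Contract, in both $T$ and $H$, the tree edges of congestion more than $\Lambda$.
    \State Compute the lists $L(v)$ of Lemma~\ref{lem:border}.
    \State Apply Lemma~\ref{lem:islands} and record the $k$-cut it returns, if any.
  \EndFor
\EndFor
\State Return the lightest recorded $k$-cut.
\end{algorithmic}
\end{algorithm}

Each iteration starts from the original $H$. If a guess $\lambda$ is too large, a step may exceed the bounds in the lemmas below, and we then abandon that guess.

\subsection{Analysis}

We state one lemma for each step. The first, proved in Section~\ref{sec:tree}, provides the tree.

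\begin{restatable}{lemma}{TreeLemma}\label{lem:tree}
Let $0<\lambda\le2\lambda_k$. In $n^{O(r)}\polylog W$ time we can compute a distribution on $O(n^2\log n)$ trees on $V$ with the following property. For every $k$-cut $\varphi$ with $w(\varphi)\le\lambda$, with probability at least $1/2$, the cut $\varphi$ crosses at most $K$ tree edges and each of them has congestion at most $\Lambda$.
\end{restatable}

The second, proved in Section~\ref{sec:border}, is the core of the paper.

\begin{restatable}{lemma}{BorderLemma}\label{lem:border}
Let $0<\lambda\le(1+\frac1{4k})\lambda_k$, and let $T$ be a tree on $V$ whose edges all have congestion at most $\Lambda$. In $n^{O(r)}\polylog W$ time we can compute lists $L(v)$, each of at most $\Gamma=(rk\log n)^{O(rk)}$ tree edges, such that every $k$-cut of weight at most $\lambda$ that crosses at most $K$ tree edges has $k$ anchors.
\end{restatable}

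The last two are proved in Section~\ref{sec:islands}.

\begin{restatable}{lemma}{IslandLemma}\label{lem:islands}
Given a tree and lists of length at most $\Gamma$, consider the $k$-cuts that cross at most $K$ tree edges and have $k$ anchors. We can find the lightest one, or report that there is none, by solving $(kK\Gamma)^{O(K)}$ instances of $(k,r)$-Hyperclique with size $n$ and weight bound $O(W)$. Each instance is built in $n^{O(r)}\polylog W$ time.
\end{restatable}

\begin{restatable}{lemma}{CliqueLemma}\label{lem:clique}
For every $r\ge2$ there is an $\epsilon_r>0$ such that, for every $k$, $(k,r)$-Hyperclique can be solved with high probability in $n^{(1-\epsilon_r)k+O(r)}\polylog W$ time. The algorithm is deterministic if $W=n^{O(1)}$.
\end{restatable}

We now analyze Algorithm~\ref{alg:main}. Assume $\lambda_k\ge1$ and fix a minimum $k$-cut $\varphi$. Since $\lambda_k$ is an integer, one of the $O(\log W)$ guesses satisfies $\lambda_k\le\lambda\le(1+\frac1{4k})\lambda_k$. For this guess, with high probability some sampled tree has the property of Lemma~\ref{lem:tree} for $\varphi$. No edge crossed by $\varphi$ is then contracted, so $\varphi$ is still a minimum $k$-cut afterwards. Contraction does not raise the rank or change the congestion of the remaining tree edges. By Lemma~\ref{lem:border}, $\varphi$ has $k$ anchors, so Lemma~\ref{lem:islands} records a $k$-cut of weight $\lambda_k$. Everything recorded is a $k$-cut of $H$, so the output is optimal.

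Each tree needs $(kK\Gamma)^{O(K)}=(\log n)^{O(r^2k^2)}$ calls. To avoid sampling, try every tree in the support. This proves Theorem~\ref{thm:main}(a). Answering the calls with Lemma~\ref{lem:clique} proves Theorem~\ref{thm:fast}. Part~(b) is proved in Section~\ref{sec:converse}.

\section{Tree Sparsification}\label{sec:tree}

This section establishes the following lemma.

\TreeLemma*

\subsection{Regularization Step}

We first pass to a well-connected graph $G$ on $V$ with capacities $c_f$. Each hyperedge $e$ contributes a path through its vertices, all of whose edges have capacity $w_e$. Parallel edges are merged by adding their capacities. A labeling that cuts $e$ crosses between $1$ and $r-1$ edges of this path, and any other labeling crosses none.

Let $\sigma:=\lambda/(2k)$, so $\sigma\le\lambda_k/k$. As long as $G$ has a cut of capacity less than $\sigma$, add an edge of capacity $\sigma$ across that cut.

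\begin{claim}\label{clm:regular}
Fewer than $k-1$ edges are added.
\end{claim}
\begin{proof}
Otherwise, let $f_1,\ldots,f_{k-1}$ be the first edges added, and let $S_1,\ldots,S_{k-1}\subset V$ be sides of the corresponding cuts. The set $S_i$ separates the ends of $f_i$. For $j>i$ the set $S_j$ does not, because its cut had capacity less than $\sigma$. Hence the indicator vectors of $S_1,\ldots,S_{k-1}$ and $V$ are linearly independent, and the Venn diagram of the $S_i$ has at least $k$ nonempty regions. Merging regions gives a $k$-cut of $H$ of weight less than $(k-1)\sigma<\lambda_k$, a contradiction.
\end{proof}

Now every cut of $G$ has capacity at least $\sigma$. If $w(\varphi)\le\lambda$, the edges of $G$ crossed by $\varphi$ have total capacity at most $(r-1)\lambda+k\sigma\le r\lambda$.

For a spanning tree $T$ of $G$ and $f\in T$, let $\capa_T(f)$ be the capacity in $G$ between the two components of $T-f$. This is at least the congestion of $f$. Define
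\[ \load_T(f):=\sigma+\capa_T(f)/\log^4n \quad\text{for } f\in T, \]
and $\load_T(f):=0$ for the other edges of $G$.

\subsection{Trees of Small Load}

We use two published results about connected graphs with positive edge lengths $\ell_f$. The first is the case of logarithmic stretch in the cited papers.

\begin{theorem}[Light Spanners~\cite{CW18,FS20}]\label{thm:spanner}
In deterministic polynomial time one can find a spanning subgraph that preserves all distances up to a factor $O(\log n)$ and whose total length is $O(1)$ times that of a minimum spanning tree.
\end{theorem}

\begin{theorem}[Low-Stretch Trees~\cite{EEST08}]\label{thm:stretch}
In a multigraph with $m=n^{O(1)}$ edges, one can find in deterministic polynomial time a spanning tree $T$ with $\sum_f\dist_T(f)/\ell_f=O(m\log^3n)$. Here $\dist_T(f)$ is the length of the tree path between the ends of $f$.
\end{theorem}

\begin{lemma}\label{lem:oracle}
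There is an absolute constant $\gamma$ such that, for any positive lengths on $G$, we can find in polynomial time a spanning tree $T$ with $\sum_f\ell_f\load_T(f)\le\gamma\sum_f\ell_fc_f$.
\end{lemma}
\begin{proof}
Write $A:=\sum_f\ell_fc_f$. Let $N_t$ be the number of components formed by the edges of length at most $t$. The longer edges have capacity at least $\sigma(N_t-1)/2$. A minimum spanning tree has length $\int_0^\infty(N_t-1)\,dt$, which is therefore at most $2A/\sigma$. So the subgraph $S$ of Theorem~\ref{thm:spanner} has length $O(A/\sigma)$.

Route $c_e$ units for each edge $e$ of $G$ along a shortest path in $S$, and let $b_f$ be the total amount on $f\in S$. Then $A':=\sum_fb_f\ell_f=O(A\log n)$. Let $m$ be the number of edges of $S$. Replace each $f\in S$ by $1+\lfloor mb_f\ell_f/A'\rfloor$ parallel copies, at most $2m$ in all, and apply Theorem~\ref{thm:stretch}. The resulting tree $T\subseteq S$ satisfies $\sum_fb_f\dist_T(f)=O(A'\log^3n)$. Hence
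\[ \sum_{f\in T}\ell_f\capa_T(f)=\sum_{e\in G}c_e\dist_T(e)\le\sum_{f\in S}b_f\dist_T(f)=O(A\log^4n). \]
Also $\sigma\sum_{f\in T}\ell_f=O(A)$, because $T\subseteq S$. The two bounds give the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We use multiplicative weights, as in~\cite{Rac08}. Start with $p_f=1$ on each of the at most $n^2$ edges of $G$. In each round, apply Lemma~\ref{lem:oracle} with $\ell_f=p_f/c_f$ to get a tree $T$. Put $z_f:=\load_T(f)/(\gamma c_f)$, so that $\sum_fp_fz_f\le\sum_fp_f$. Give $T$ the mass $y:=\min(1,1/\max_fz_f)$, and multiply each $p_f$ by $1+yz_f$. Stop as soon as the total mass $Y$ is at least $2\log n$.

At the end, $\sum_fp_f\le n^2e^Y$. Since $1+x\ge2^x$ on $[0,1]$, we also have $\log p_f\ge\sum yz_f$, where the sum is over rounds. Thus $\sum yz_f\le2\log n+Y\log e\le3Y$ for every $f$. In each round either $y=1$ or some $yz_f=1$, so there are $O(n^2\log n)$ rounds.

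Draw $T$ with probability proportional to its mass. Then $\mathbb E[\load_T(f)]\le3\gamma c_f$ for every $f$, so the edges crossed by $\varphi$ have expected total load at most $3\gamma r\lambda$. With probability at least $1/2$, their total load is at most $6\gamma r\lambda$. In that case there are at most $6\gamma r\lambda/\sigma=K$ crossed tree edges, and each has $\capa_T(f)\le\Lambda$.
\end{proof}

\section{Finding the Border}\label{sec:border}

We now construct the lists, which confine the border to $\polylog n$ possibilities.

\BorderLemma*

We use two thresholds,
\[ \theta:=\frac{2\lambda}{2k+1}\qquad\text{and}\qquad\tau:=\frac{\lambda}{8k^2K^2}. \]
They satisfy
\begin{equation}\label{eq:thresholds}
k(\theta+\tau)<\lambda_k\qquad\text{and}\qquad(k+1)(\theta-K^2\tau)>\lambda.
\end{equation}
The first inequality holds because $k\theta\le(1-\frac1{4k+2})\lambda_k$ and $k\tau\le\frac{9}{64k}\lambda_k<\frac{1}{4k+2}\lambda_k$. The second holds because $(k+1)\theta=(1+\frac1{2k+1})\lambda$ and $\frac{k+1}{8k^2}<\frac1{2k+1}$.

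\subsection{Constructing the Lists}

Nothing in this subsection depends on the cut we are looking for.

\paragraph{Clusters.}
The set $V$ is a \emph{cluster}. In each cluster $C$, choose a \emph{center} $z(C)$ such that every component of $T[C]-z(C)$ has at most $|C|/2$ vertices. These components are again clusters, the \emph{children} of $C$. For a child $D$, let $\up(D)$ be the tree edge between $D$ and $z(C)$. There are $n$ clusters, and each vertex lies in at most $1+\log n$ of them.

A tree edge with exactly one end in $C$ has its other end at the center of a proper ancestor of $C$, and there is at most one such edge for each ancestor. A hyperedge \emph{leaves} $C$ if it meets both $C$ and $V\setminus C$. It then contributes to the congestion of one of these tree edges. So the hyperedges leaving $C$ have total weight at most $B:=(1+\log n)\Lambda$. Let
\[ \Delta:=rB/\tau=(rk\log n)^{O(1)}. \]

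\paragraph{Links.}
Two children of the same cluster are \emph{linked} if the hyperedges that meet both have total weight at least $\tau$. Such hyperedges leave both children, and each meets at most $r$ children. So every cluster is linked to at most $\Delta$ others.

\paragraph{Classes.}
Let $H[C]$ consist of the hyperedges contained in $C$. Two vertices of $C$ are in the same \emph{class} of $C$ if no bipartition of $C$ of weight at most $\theta$ in $H[C]$ separates them. This is an equivalence relation, and we can compute it with maximum flows~\cite{Law73}. To count the classes, we use the following fact. It holds for every symmetric submodular function, and so for the cut function of $H[C]$.

\begin{theorem}[Gomory--Hu Trees~\cite{GR95,Que98}]\label{thm:GH}
There is a tree on $C$ such that deleting any edge $uv$ splits it into the two sides of a minimum cut of $H[C]$ separating $u$ from $v$.
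\end{theorem}

\begin{lemma}\label{lem:classes}
Every cluster has at most $N:=3k(\Delta+k)$ classes.
\end{lemma}
\begin{proof}
We may assume that $C$ has at least $k$ classes. In the tree of Theorem~\ref{thm:GH}, contract the edges whose cuts have weight more than $\theta$. The result is a tree $R$ whose nodes are exactly the classes, and each edge of $R$ defines a cut of weight at most $\theta$ in $H[C]$. Call a class \emph{exposed} if the hyperedges that meet it and leave $C$ have total weight more than $\tau$. At most $rB/\tau=\Delta$ classes are exposed.

We claim that there are no $k-1$ unexposed classes that together are incident to at most $k$ edges of $R$. If there were, give each its own label and give the rest of $V$ the last label. This is a $k$-cut. Any hyperedge of $H[C]$ that it cuts is also cut by one of those edges of $R$, so these hyperedges weigh at most $k\theta$. Any other hyperedge that it cuts leaves $C$ and meets a chosen class, so these weigh at most $(k-1)\tau$. By~\eqref{eq:thresholds} the total is less than $\lambda_k$, which is impossible.

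By the claim, $R$ has fewer than $k-1$ unexposed leaves. So it has at most $\Delta+k$ leaves, and at most that many nodes of degree $3$ or more. Call a node \emph{special} if it is exposed or its degree is not $2$. The number $s$ of special nodes is at most $3(\Delta+k)$. The other nodes form fewer than $s$ paths. Each path has fewer than $k-1$ nodes, again by the claim, since $k-1$ consecutive nodes of degree $2$ are incident to $k$ edges. Hence $R$ has at most $ks\le N$ nodes.
\end{proof}

\paragraph{The lists.}
For every two distinct classes of $C$ that are joined by at most $K$ edges of $T$, put those edges in a set $M(C)$. Then $|M(C)|\le KN^2$. Let $Z(v)$ be the set of clusters that can be reached by at most $K$ links from a cluster containing $v$. Define
\[ L(v):=\{\up(D):D\in Z(v),\ D\ne V\}\ \cup\bigcup_{D\in Z(v)}M(D), \]
in any order. Its length is at most $(1+\log n)(1+\Delta)^K(1+KN^2)=(rk\log n)^{O(rk)}$. The whole construction takes $n^{O(r)}\polylog W$ time.

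\subsection{Counting the Islands}

Fix a $k$-cut $\varphi$ of weight at most $\lambda$ that crosses at most $K$ tree edges. A child $D$ of a cluster $C$ is \emph{active} if $\varphi$ is not constant on $D\cup\{z(C)\}$. The subtrees $T[D\cup\{z(C)\}]$ are edge-disjoint, so $C$ has at most $K$ active children.

\begin{definition}[Groups and Islands]
Consider the graph formed by the active children of $C$ and the links between them. A \textbf{group} of $C$ is the union $X$ of the clusters in one component of this graph, and those clusters are its \textbf{members}. Let $\varphi_X$ be the labeling of $C$ that equals $\varphi$ on $X$ and equals $\varphi(z(C))$ on $C\setminus X$. The group is \textbf{light} if $\varphi_X$ has weight at most $\theta$ in $H[C]$, and \textbf{heavy} otherwise. An \textbf{island} is a heavy group that is minimal under inclusion among the heavy groups of all clusters.
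\end{definition}

Light groups need no anchor of their own.

\begin{lemma}\label{lem:light}
Let $X$ be a light group of $C$. Every tree edge that is crossed by $\varphi$ and has both ends in $X\cup\{z(C)\}$ belongs to $M(C)$.
\end{lemma}
\begin{proof}
The labeling $\varphi_X$ is constant on each class of $C$. Otherwise, the vertices with one particular label would form a cut of weight at most $\theta$ in $H[C]$ that splits a class. An edge of $T[C]$ with an end in $X$ has both ends in $X\cup\{z(C)\}$, where $\varphi_X=\varphi$, and no other edge of $T[C]$ is crossed by $\varphi_X$. So $\varphi_X$ crosses at most $K$ edges.

An edge as in the statement is crossed by $\varphi_X$, so it joins two classes with different labels. All tree edges between these two classes are crossed by $\varphi_X$. Hence there are at most $K$ of them, and they lie in $M(C)$.
\end{proof}

Each island, on the other hand, pays for its own share of the cut.

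\begin{lemma}\label{lem:count}
There are at most $k$ islands.
\end{lemma}
\begin{proof}
Let $X$ be an island, and let it be a group of $C$. Let $F_X$ be the set of hyperedges of $H[C]$ that are cut by $\varphi$, meet $X$, and meet no other group of $C$.

Consider a hyperedge of $H[C]$ that is cut by $\varphi_X$. It must meet $X$. If it meets no other group of $C$, then each of its vertices outside $X$ is $z(C)$ or lies in an inactive child. So $\varphi$ and $\varphi_X$ agree on it, and it belongs to $F_X$. If it does meet another group, then it meets two active children that are not linked, and all such hyperedges together weigh at most $K^2\tau$. Since $X$ is heavy, \eqref{eq:thresholds} gives
\[ w(F_X)>\theta-K^2\tau>\frac{\lambda}{k+1}. \]

It remains to show that the sets $F_X$ are disjoint, since their union has weight at most $w(\varphi)\le\lambda$. Suppose $e\in F_X\cap F_{X'}$ for distinct islands $X$ and $X'$, which are groups of $C$ and $C'$. Both clusters contain $e$, so we may assume $C'\subseteq C$. If $C'=C$, then $e$ meets two groups of $C$, contrary to the definition of $F_X$. Otherwise $C'$ is contained in a child $D$ of $C$. As $e\subseteq D$ and $e$ meets $X$, the cluster $D$ is a member of $X$. Then $X'\subsetneq C'\subseteq X$, contradicting the minimality of $X$.
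\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:border}]
Choose one vertex from each island, and add arbitrary vertices to obtain $v_1,\ldots,v_k$. Let $Z:=\bigcup_iZ(v_i)$, and note that $V\in Z$. Every heavy group contains an island, so one of its members contains some $v_i$. Its other members are fewer than $K$ links away. Hence every member of a heavy group belongs to $Z$.

Let $f$ be a tree edge crossed by $\varphi$. Let $V=C_0\supset C_1\supset\cdots\supset C_j$ be the clusters that contain both ends of $f$. One end of $f$ is $z(C_j)$ and the other lies in a child $C_{j+1}$ of $C_j$, so $f=\up(C_{j+1})$. For each $i\le j$, both ends of $f$ lie in $C_{i+1}\cup\{z(C_i)\}$. So $C_{i+1}$ is active, and it is a member of a group $X_i$ of $C_i$.

If $X_0,\ldots,X_j$ are all heavy, then $C_{j+1}\in Z$, and $f=\up(C_{j+1})$ lies in one of the $k$ lists. Otherwise, let $X_i$ be the first light one. Then $C_i$ is either $V$ or a member of the heavy group $X_{i-1}$, so $C_i\in Z$. By Lemma~\ref{lem:light} we have $f\in M(C_i)$, and again $f$ lies in one of the lists. Thus $v_1,\ldots,v_k$ are anchors for $\varphi$.
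\end{proof}

\section{Finding the Islands}\label{sec:islands}

It remains to choose the best anchors for a given border.

\IslandLemma*

\begin{proof}
Root $T$ arbitrarily. A tree edge is \emph{above} a vertex or another edge if it lies on the path from there to the root. Number the crossed edges so that an edge comes after all crossed edges above it. A border, as in Definition~\ref{def:border}, then consists of an integer $t\le K$, a label $a_0$, and, for each $j\in[t]$,
\[ \text{an index } i_j\in[k],\quad\text{a position } p_j\in[\Gamma],\quad\text{a parent } \pi(j)\in\{0,\ldots,j-1\},\quad\text{a label } a_j. \]
Here $\pi(j)=0$ means that no crossed edge is above the $j$th one. We require $\{a_0,\ldots,a_t\}=[k]$. There are $(kK\Gamma)^{O(K)}$ borders, and we build one instance for each.

Fix a border. Given $(v_1,\ldots,v_k)\in V^k$, let $f_j$ be the $p_j$th edge of $L(v_{i_j})$. The tuple is \emph{valid} if the edges $f_j$ exist, they are distinct, and for all $j\ne j'$ the edge $f_{j'}$ is above $f_j$ exactly when $j'$ is obtained from $j$ by iterating $\pi$. Each of these conditions involves at most two of the $v_i$.

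A valid tuple defines a labeling $\varphi$. A vertex $u$ gets the label $a_j$ if $f_j$ is the lowest of $f_1,\ldots,f_t$ above $u$, and it gets $a_0$ if there is no such edge. The root gets $a_0$ and the lower end of $f_j$ gets $a_j$, so $\varphi$ is a $k$-cut. It crosses only edges among the $f_j$. Conversely, every $k$-cut in the statement arises in this way from its own border and anchors.

Write $[\cdot]$ for the indicator of a condition. For a label $a$ and a vertex $u$, define
\[ \chi_a(u):=[a_0=a]+\sum_{j=1}^t\,[f_j\text{ exists and is above }u]\cdot\big([a_j=a]-[a_{\pi(j)}=a]\big). \]
For a valid tuple, the sum telescopes along the path from the root to $u$, and $\chi_a(u)=[\varphi(u)=a]$. Therefore
\begin{equation}\label{eq:poly}
w(\varphi)=\sum_{e\in E}w_e\Big(1-\sum_{a\in[k]}\prod_{u\in e}\chi_a(u)\Big).
\end{equation}
Each of the $t+1$ summands of $\chi_a(u)$ depends on at most one $v_i$. After expanding the products in~\eqref{eq:poly}, every term depends on at most $r$ of the $v_i$. Collect the terms that depend on the index set $I$ into a table $g_I$. For every tuple, valid or not, the absolute values of all terms sum to at most $U:=W(1+k(K+1)^r)$.

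Finally, for each validity condition, add $2U+1$ to the entries of the corresponding table that violate it. A valid tuple now has value $w(\varphi)\le U$, and an invalid tuple has value more than $U$. So the minimizer gives the lightest $k$-cut with this border, if one exists. There are $O(n^r)$ entries, each of absolute value $O(W)$ and each a sum of $O(|E|)$ terms.
\end{proof}

The instances are solved with the new hyperclique algorithm.

\begin{theorem}[Fischer~\cite{Fis26}; see also~\cite{ALPPW26}]\label{thm:hyperclique}
For every $h\ge2$ there is a $\delta_h>0$ such that the following holds for every constant $k>h$. In $O(n^{(1-\delta_h)k})$ time, one can decide deterministically whether an $h$-uniform hypergraph on $n$ vertices has $k$ vertices any $h$ of which form a hyperedge.
\end{theorem}

As Fischer notes, a reduction of Abboud, Bringmann, Dell, and Nederlof~\cite{ABDN18} extends this to weights. We include their argument in the form we need.

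\CliqueLemma*

\begin{proof}
Take $\epsilon_r:=\delta_{2r}$. If $k\le2r$ or $\log W>n^k$, exhaustive search is fast enough. Otherwise, shift all entries to be nonnegative, and let $s\le2^k$ be the number of tables.

Let $\mathrm{OPT}_i$ be the optimum after every entry $g$ is replaced by $\lfloor g/2^i\rfloor$. Then $2\,\mathrm{OPT}_{i+1}\le\mathrm{OPT}_i\le2\,\mathrm{OPT}_{i+1}+s$. So $O(\log W)$ \emph{exact} queries, which ask whether some tuple has a given value, determine the optimum. Another $O(\log n)$ such queries find a minimizer, by repeatedly halving the range of each coordinate.

In an exact query, each of the at most $n^k$ nonzero differences from the target has $O(\log W)$ prime factors. Working modulo a random prime $p\le(n^k\log W)^{O(1)}$ therefore preserves all answers with high probability. This replaces the query by $s$ exact queries with entries $n^{O(k)}$. If $W=n^{O(1)}$, we skip this step.

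Write the entries in base $2^{\lceil\sqrt{\log n}\rceil}$, and let $g_{I,j}$ be the $j$th digit of $g_I$. There are $O(k\sqrt{\log n})$ digits and each carry is at most $s$, so we can try all $n^{o(1)}$ sequences of carries. For fixed carries, the query takes the form
\[ \sum_j\Big(\sum_Ig_{I,j}(x_I)-t_j\Big)^2=0 \]
for known integers $t_j$ of absolute value $n^{o(1)}$. Expand the squares and sum over $j$. The left side becomes a sum of $O(s^2)$ functions, each depending on at most $2r$ coordinates and taking $n^{o(1)}$ values. Try all $n^{o(1)}$ choices of values for these functions that sum to zero. For each choice, form a $2r$-uniform hypergraph on $[k]\times[n]$. An assignment to $2r$ distinct coordinates is a hyperedge if every function that it determines takes its chosen value. The $k$-cliques are exactly the tuples that attain all the chosen values, so Theorem~\ref{thm:hyperclique} answers the query.
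\end{proof}

\section{The Converse Reduction and Extensions}\label{sec:converse}

The converse generalizes the reduction from weighted clique to $k$-cut on graphs~\cite{GLL18,GHLL22}. Let $\kappa:=k-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $Q:=[\kappa]\times[n]$. For $A\subseteq Q$ with $|A|\le r$, define $c_A$ as follows. If $A=\{(i,x_i):i\in I\}$, then $c_A:=g_I(x_I)$. If $A$ is a pair with equal first coordinates, then $c_A:=2^{\kappa+1}W+1$. In all other cases $c_A:=0$. Among the sets $S\subseteq Q$ of size $\kappa$, the minimizers of $P(S):=\sum_Ac_A[A\subseteq S]$ are exactly the optimal tuples.

For nonempty $A$, inclusion-exclusion gives
\[ [A\subseteq S]=\sum_{\emptyset\ne A'\subseteq A}(-1)^{|A'|+1}\,[A'\cap S\ne\emptyset]. \]
So, up to an additive constant, $P(S)=\sum_{1\le|A|\le r}c'_A[A\cap S\ne\emptyset]$ for integers $c'_A$ of absolute value $n^{O(r)}W$. Adding the same number to every $c'_A$ changes $P$ by a constant on sets of size $\kappa$. We may therefore assume that all $c'_A$ are positive.

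Let $b:=1+\sum_Ac'_A$, and add a hub vertex $o$ to $Q$. Create a hyperedge $A$ of weight $c'_A$ whenever $2\le|A|\le r$, and an edge $\{u,o\}$ of weight $b+c'_{\{u\}}$ for each $u\in Q$. In any $k$-cut, the set $S$ of vertices whose label differs from that of $o$ has size at least $\kappa$. If $|S|>\kappa$, the weight is at least $(\kappa+1)b$. If $|S|=\kappa$, each vertex of $S$ has a label of its own, and the weight is
\[ \kappa b+\sum_Ac'_A[A\cap S\ne\emptyset]<(\kappa+1)b. \]
Hence a minimum $k$-cut gives a minimizer of $P$.
\end{proof}

\paragraph{Unbounded rank.}
In $\kappa$-Orthogonal Vectors, we choose one vector from each of $\kappa$ lists of $n$ vectors in $\{0,1\}^d$ so that every coordinate is $0$ in some chosen vector. Take the vectors and a hub $o$ as vertices. For each coordinate $j$ and each $i\in[\kappa]$, create a hyperedge of weight $1$. It consists of $o$, the vectors of lists $1,\ldots,i-1$ with a $0$ in coordinate $j$, and the vectors of list $i$ with a $1$ there. Join every two vectors from different lists by an edge of weight $\kappa d+1$. Join every vector to $o$ by an edge heavier than all the preceding hyperedges together.

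The hub edges force a minimum $k$-cut to isolate $\kappa$ vectors, and the other edges force one from each list. The hyperedge for $(j,i)$ is then uncut exactly when $i$ is the first list whose chosen vector is $0$ in coordinate $j$. So $d$ of these hyperedges are uncut if the chosen vectors are orthogonal, and fewer otherwise. An $n^{(1-\epsilon)k+O(1)}$ bound for arbitrary rank, polynomial in the input size, would thus refute the $k$-Orthogonal Vectors conjecture for large $k$.

\paragraph{Other objectives.}
Suppose that a hyperedge receiving $q$ labels costs $\psi(q)w_e$, for a fixed rational function table $\psi$ with $\psi(1)=0$ and $1\le\psi(q)\le q-1$ for $q\ge2$. This covers the connectivity objective $\psi(q)=q-1$. It also covers hypergraph $k$-partition, which minimizes the sum of the boundaries of the parts and corresponds to $\psi(q)=q/2$. Theorem~\ref{thm:fast} holds for all these objectives.

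To see this, scale the weights so that costs are integers, let $\lambda_k$ be the minimum cost, and let the guesses run up to $2rW$. The weight of a $k$-cut is at most its cost, so an optimum still has weight at most $\lambda$. Three changes are needed.
\begin{enumerate}
\item In Claim~\ref{clm:regular}, a cost is at most $r$ times the weight. We divide $\sigma$ by $r$ and multiply $K$ by $r$.
\item In Lemma~\ref{lem:classes}, a hyperedge of $H[C]$ that receives $q$ labels is cut by at least $q-1$ of the chosen edges of $R$. So the constructed $k$-cut costs at most $k\theta+rk\tau$, and we divide $\tau$ by $r$.
\item In~\eqref{eq:poly}, the term for $e$ becomes $w_e\sum_{\alpha:e\to[k]}\psi(|\alpha(e)|)\prod_{u\in e}\chi_{\alpha(u)}(u)$. This still has degree at most $r$, and $U$ grows by a constant factor.
\end{enumerate}

\end{document}
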